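\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace,float,algorithm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\oltsp}{\textsc{OlTSP}\xspace}
\newcommand{\oldarp}{\textsc{OlDARP}\xspace}
\newcommand{\smart}{\textsc{SmartStart}\xspace}
\newcommand{\PL}{\textsc{PredLoop}\xspace}
\newcommand{\LT}{\textsc{LoopTrust}\xspace}
\newcommand{\hR}{\hat R}
\newcommand{\hT}{\hat T}
\newcommand{\hC}{\hat C}
\newcommand{\cA}{\mathcal A}

\title{A Short Proof of the Cover-Error Guarantee\\ for Online Routing with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernardini et al.\ (NeurIPS 2022) showed that the online traveling salesperson
and dial-a-ride problems have learning-augmented algorithms that are robust and
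whose performance degrades linearly with the cover error of the prediction. We
give a short proof of their main theorem that treats both problems at once. Our
algorithm never recomputes the predicted tour. It only pauses this tour to run
closed loops, which it keeps as cheap as possible. The error bound and the
robustness bound then follow from one choice of loops each. The argument lowers
the coefficient of the error from $3$ to $2$, and it also yields their improved
robustness bound for the subroutine \smart.
\end{abstract}

\section{Introduction}

We revisit the guarantees of Bernardini, Lindermayr, Marchetti-Spaccamela,
Megow, Stougie and Sweering~\cite{BLMMSS} for routing a server with the help of
an untrusted forecast of its requests.

\medskip\noindent\textbf{Online routing problems.}
In the \emph{Online Dial-a-Ride Problem} (\oldarp), requests for rides in a
metric space appear over time. One server has to carry them out and return to
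the origin as early as possible; its finishing time is the \emph{makespan}. The
\emph{Online Traveling Salesperson Problem} (\oltsp) is the special case in
which all rides have length zero. An algorithm is \emph{$\rho$-competitive} if
its makespan never exceeds $\rho$ times the offline optimum~$C^*$. In general
metric spaces the best ratio is~$2$ for both problems~\cite{AKR,AFLST}, while
particular spaces allow smaller ratios.

\medskip\noindent\textbf{Input predictions.}
A learning-augmented algorithm~\cite{LV} additionally receives a set $\hR$ of
predicted requests, which may differ arbitrarily from the actual set~$R$. It
should be nearly optimal if $\hR$ is close to $R$, and \emph{robust}, that is,
of bounded competitive ratio, whatever $\hR$ is. Closeness is measured by the
\emph{cover error} $\Lambda_1$ of~\cite{BLMMSS}, which we recall in
Section~\ref{sec:error}.

\subsection{Our contributions}

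\paragraph{Error-dependent bounds.}
We prove the following two statements. With $3\Lambda_1$ in place of
$2\Lambda_1$, they are Theorems~1 and~2 of~\cite{BLMMSS}; the first is the main
theorem there.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and let $\cA$ be a $\rho$-competitive algorithm for \oltsp or
\oldarp. There is a learning-augmented algorithm for the same problem, using
$\cA$ as a black box, with competitive ratio at most
\[
  \min\left\{(1+\alpha)\left(1+\frac{2\Lambda_1}{C^*}\right),\;
  1+\rho+\frac{\rho}{\alpha}\right\}.
\]
\end{theorem}

\begin{theorem}\label{thm:smart}
If $\cA$ is the algorithm \smart of~\cite{AKR}, then the second term in
Theorem~\ref{thm:main} can be replaced by $2+2/\alpha$.
\end{theorem}

The proof of Theorem~\ref{thm:main} uses no outside result. As
in~\cite{BLMMSS}, the algorithms solve offline routing problems exactly and are
not meant to run in polynomial time.

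\paragraph{A simpler strategy.}
The algorithm of~\cite{BLMMSS} runs $\cA$ for a while and then starts an optimal
tour for~$\hR$. Each unexpected request makes it recompute its entire remaining
route. Its error analysis distinguishes whether the relevant predicted request
still lies on this route, and its robustness analysis has to bring the server
back from its position at the last release. Both arguments are then revisited
for \oldarp, where it also matters what the server is carrying.

We keep the initial delay and replace the replanning. The predicted tour stays
fixed, and unexpected requests are served on closed loops attached to it. This
restriction does most of the work.
\begin{itemize}
\item A loop ends where it began, so the server makes no progress on the
predicted tour while it runs one. Hence it does not matter which unexpected
rides are under way when a request appears. A single formula gives every
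unexpected request a loop that costs at most twice its error.
\item The optimal tour for $R$ is itself a loop, attached to the end of the
predicted tour. Hence the planned loops never cost more than $C^*$ in total.
This gives robustness without any estimate of the server's position.
\end{itemize}
No separate argument for \oldarp is needed. Both theorems assert the existence
of an algorithm, and we prove them with ours; we make no new claim about the
algorithms of~\cite{BLMMSS}.

\subsection{Further related work}

The closest work is~\cite{BLMMSS}, which contains the only earlier proofs of
these theorems that we know. We take from it the delay phase with its stopping
rules, Observation~\ref{obs:splice}, and the idea of paying for an unexpected
request with an excursion. There, excursions serve as upper bounds for a
recomputed tour or, in a polynomial-time variant, compete with one.

Staying on a predicted route also has precedents. For a model in which actual
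and predicted requests correspond one to one, Hu et al.~\cite{HWLCL} insert each
request after its predicted partner, and become robust by possibly abandoning
the route at the last request. For predictions of arbitrary size their bounds
have no error dependency. Chawla and Christou~\cite{CC} add detours to a
precomputed walk in a problem with time windows and rewards. Disregarding new
requests until a closed tour is complete is the principle of the classical
\textsc{Ignore} strategy~\cite{AKR,FS}. Serving late requests along the tail of
an optimal tour, as we do for Theorem~\ref{thm:smart}, is a standard
argument~\cite{AKR,AFLST}. Other prediction models for \oltsp are studied
in~\cite{BEGHLSX,GLS,LLLS}.

\subsection{Organization}

Section~\ref{sec:error} fixes the model and the error measure. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:framework} and
Theorem~\ref{thm:smart} in Section~\ref{sec:smart}.

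\section{The model and the cover error}\label{sec:error}

We work in the setting of~\cite{BLMMSS}. The server starts at the origin $o$ of
a metric space with metric $d$. It moves with speed at most one and may stop or
turn anywhere on a shortest path. A request $q=(a,b,r)$ becomes known at
time~$r$. It must be picked up at $a$, not before time $r$, and taken directly
to~$b$. The server holds at most one request. For \oltsp we have $a=b$. As soon
as the server is at $o$ and all actual requests are served, it receives an
\emph{end signal} and the algorithm stops.

Let $T^*$ and $\hT$ be optimal tours for the finite sets $R$ and $\hR$, with
makespans $C^*$ and~$\hC$. All actual requests are released by time~$C^*$. A
request is \emph{unexpected} if it lies in $R\setminus\hR$. Let $D$ be the
length of a longest ride in $R\cap\hR$, or $0$ if there is none. We write
$x^+=\max\{x,0\}$.

Call $(a,r)$ and $(b,r+d(a,b))$ the \emph{anchors} of the request $(a,b,r)$. If
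$(y,u)$ is an anchor of $q$, then every tour that serves $q$ picks it up or
delivers it at $y$ at some time $v\ge u$. Just before a pickup and just after a
delivery the server is empty, so a closed tour can be inserted there.

For a set $S$ of requests, let $\ell(S,y,u)$ be the least duration of a tour
that starts at $y$ at time $u$, serves $S$, and returns to~$y$. A
\emph{hyperedge} is a pair $(S,q)$. Its cost is $0$ if $S=\{q\}$, and otherwise
\[
  \gamma(S,q)=D+\min\{\ell(S,y,u) : (y,u)\text{ is an anchor of }q\}.
\]
This is the cost function of~\cite{BLMMSS} for \oldarp. For \oltsp the two
anchors coincide and $D=0$, which gives their cost function for that problem.
Let $\Gamma_k(A,B)$ be the least total cost of hyperedges $(S,q)$, with
$S\subseteq A$, $|S|\le k$ and $q\in B$, whose sets $S$ cover~$A$. It is
$\infty$ if no such cover exists. The cover error is
\[
  \Lambda_1=\Gamma_\infty+\Gamma_1,\qquad\text{where }
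  \Gamma_\infty=\Gamma_\infty(\hR,R)\text{ and }\Gamma_1=\Gamma_1(R,\hR).
\]

We need one fact about each summand. First, $\Gamma_1$ is the sum of
$e(q)=\min_{\hat q\in\hR}\gamma(\{q\},\hat q)$ over all unexpected~$q$. A tour
for $q=(a,b,r)$ cannot pick it up before time $r$, and must then drive to $b$
and return. So if $\hR\neq\emptyset$, then for each unexpected $q$ some
predicted request has an anchor $(y,u)$ with
\begin{equation}\label{eq:anchor}
  e(q)\;\ge\; D+(r-u)^+ +d(a,b)+d(b,y).
\end{equation}
The second fact is from~\cite{BLMMSS}; we include its proof.

\begin{observation}\label{obs:splice}
$\hC\le C^*+\Gamma_\infty$.
\end{observation}
\begin{proof}
Take a cheapest cover of $\hR$ by $R$. For each of its hyperedges $(S,q)$ with
$S\ne\{q\}$, insert the tour that defines $\gamma(S,q)$ into $T^*$, at the
pickup or delivery of $q$ that corresponds to its anchor. Delays violate no
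release date, so the resulting route serves~$\hR$.
\end{proof}

\section{Online routing with predictions}

Throughout, $C$ is the makespan of the algorithm under discussion.

\subsection{A general framework}\label{sec:framework}

Suppose that the server is empty and at the origin at some time~$s$. From then
on it \emph{plays back}~$\hT$: it keeps a \emph{clock} $\theta$, initially $0$,
and moves along $\hT(\theta)$ as the clock runs. We put $\hT(\theta)=o$ for
$\theta\ge\hC$. The playback may be paused for a \emph{loop}, a closed walk that
begins and ends with an empty server and serves some released unexpected
requests. \emph{The clock stands still during loops.}

The clock is never ahead of real time. Thus each request in $R\cap\hR$ has been
released when the playback reaches it, and the server carries it if it is still
unserved. It drives all other rides of $\hT$ empty. The server is \emph{free}
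unless it is strictly inside a loop or a loaded ride.

An \emph{agenda} is a set of loops that together serve all released and unserved
unexpected requests. Each loop is scheduled either for the current clock value,
or for a later one at which $\hT$ makes a pickup, makes a delivery, or ends. The
\emph{cost} of an agenda is the total length of its loops. There are finitely
many ways to assign requests to clock values and order them, so a cheapest
agenda exists.

\begin{algorithm}[H]
\caption{\PL, started at time $s$}
Play back $\hT$. At time $s$, and whenever the server is free and new unexpected
requests have appeared, \emph{update} the agenda to a cheapest one. When the
clock shows the value for which a loop is scheduled, take this loop off the
agenda and run it.
\end{algorithm}

We first bound the makespan in terms of the error, and then independently of it.

\begin{lemma}\label{lem:error}
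\PL satisfies $C\le\max\{s+\hC,\,C^*\}+2\Gamma_1$.
\end{lemma}
\begin{proof}
We may assume that $\Gamma_1<\infty$. Consider an update at clock value
$\theta$, and an unexpected request $q=(a,b,r)$ that is new at this update.
Between the release of $q$ and the update, the clock can have run only during
one ride from $R\cap\hR$. Hence $\theta\le r+D$.

Take $(y,u)$ from~\eqref{eq:anchor}, and let $v\ge u$ be the clock value of the
corresponding pickup or delivery of $\hT$ at~$y$. For the clock value
$\max\{\theta,v\}$, schedule the loop $z\to a\to b\to z$, where
$z=\hT(\max\{\theta,v\})$. Since $\hT$ has speed at most one,
\[
  d(y,z)\le(\theta-v)^+\le D+(r-u)^+ .
\]
By the triangle inequality and~\eqref{eq:anchor}, the loop has length
\[
  d(z,a)+d(a,b)+d(b,z)\;\le\;2\bigl(d(a,b)+d(b,y)+d(y,z)\bigr)\;\le\;2e(q).
\]
These loops, together with what is left of the old agenda, form an agenda. So an
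update raises the cost of the agenda by at most $2e(q)$ per new request~$q$.
Running a loop lowers the cost by the length of that loop. Hence all loops
together take time at most $2\Gamma_1$.

The time spent outside loops is at most $s+\hC$, unless the server waits at the
origin for further requests after the end of~$\hT$. It never does so after time
$C^*$, so in that case the time outside loops is at most~$C^*$.
\end{proof}

\begin{lemma}\label{lem:robust}
\PL satisfies $C\le s+\hC+C^*$ if $s\ge C^*$, and $C\le 3C^*+\hC$ otherwise.
\end{lemma}
\begin{proof}
The route of $T^*$, run as one loop at the end of $\hT$, can serve any set of
released requests. So no agenda of \PL, and in particular no single loop, costs
more than~$C^*$. If $s\ge C^*$, then the first agenda is also the last, which
gives the first bound. Otherwise consider time $C^*$, when all requests are
known. What remains is at most one loop in progress, the rest of $\hT$, and the
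final agenda. Thus $C\le C^*+C^*+\hC+C^*$.
\end{proof}

It remains to put the delay phase of~\cite{BLMMSS} in front. Let
$\tau=\alpha\hC$, and let $p(t)$ be the position of the server at time~$t$.

\begin{algorithm}[H]
\caption{\LT}
\begin{enumerate}[(i)]
\item Follow $\cA$. Stop at the first time $t$ at which the server is empty and
either $t+d(p(t),o)=\tau$, or $\cA$ is about to start a ride after which the
origin cannot be reached by time~$\tau$.
\item Go to the origin and wait until time $\tau$.
\item Run \PL with $s=\tau$.
\end{enumerate}
\end{algorithm}

Phase~(i) maintains $t+d(p(t),o)\le\tau$, so Phase~(ii) can be carried out.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\rho\le1+\alpha$, then $\cA$ alone meets both bounds. So assume that
$\rho>1+\alpha$ and use \LT. If the end signal comes in Phase~(i), then
$C\le\min\{\rho C^*,\tau\}$. If it does not, the stopping rule shows that $\cA$
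would not finish before time $\tau$, and therefore $\tau\le\rho C^*$. Thus every
run that ends by time $\tau$ has $C\le\min\{\rho C^*,\tau\}$, and it meets both
bounds because $\tau\le\alpha(C^*+\Gamma_\infty)$ by
Observation~\ref{obs:splice}.

Now suppose that Phase~(iii) is reached. Lemma~\ref{lem:error} and
Observation~\ref{obs:splice} give
\begin{equation}\label{eq:smooth}
  C\le(1+\alpha)(C^*+\Gamma_\infty)+2\Gamma_1\le(1+\alpha)(C^*+2\Lambda_1).
\end{equation}
For robustness we apply Lemma~\ref{lem:robust} with $\hC=\tau/\alpha$. If
$\tau\ge C^*$, then $\tau\le\rho C^*$ yields
\[
  C\le\tau+\frac{\tau}{\alpha}+C^*\le\Bigl(1+\rho+\frac{\rho}{\alpha}\Bigr)C^*.
\]
If $\tau<C^*$, then $\rho>1+\alpha$ yields
\[
  C\le\Bigl(3+\frac1\alpha\Bigr)C^*=\Bigl(2+\frac{1+\alpha}{\alpha}\Bigr)C^*
   \le\Bigl(1+\rho+\frac{\rho}{\alpha}\Bigr)C^*.\qedhere
\]
\end{proof}

\subsection{An improvement for \smart}\label{sec:smart}

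The algorithm \smart of Ascheuer, Krumke and Rambau alternates between waiting
at the origin and running, without interruption, a shortest closed tour for all
released and unserved requests. It starts a tour of length $L$ only at a time
$t\ge L$. It is $2$-competitive for \oldarp, and hence for
\oltsp~\cite[Theorem~6]{AKR}. Following~\cite{BLMMSS}, we leave \smart between
two of its tours.

\begin{proof}[Proof of Theorem~\ref{thm:smart}]
If $\alpha\ge1$, run \smart alone. Otherwise let $\tau=\alpha\hC$. Let $s$ be
the first time at which \smart is about to start a tour that would end
after~$\tau$, or $s=\tau$ if this has not happened by then. Follow \smart until
time $s$, when the server is at the origin, and then run \PL. A tour started at
time $s$ has length at most $s$, so $\tau/2\le s\le\tau$.

If the run ends by time $s$, then $C\le\min\{2C^*,\tau\}$ and we are done as
before. Otherwise \smart would not finish before time~$\tau$, so
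$\hC\le2C^*/\alpha$. The bound~\eqref{eq:smooth} holds because $s\le\tau$. For
robustness there are two cases.

\emph{Case $s\ge C^*$.} The rest of the run of \smart is a loop at the origin,
of length at most $2C^*-s$, that serves all remaining requests. The only agenda
costs at most this much. Hence $C\le2C^*+\hC\le(2+2/\alpha)C^*$.

\emph{Case $s<C^*$.} Let $t$ be the last time in $[s,C^*]$ at which the server
is free. After any update at time $t$, the agenda costs at most $C^*$, as in
Lemma~\ref{lem:robust}. All later requests appear during the one loop or ride
that begins at time~$t$, so at most one further update occurs. The tour $T^*$
serves these requests after time $t$, and at time $t$ it is within distance
$C^*-t$ of the origin. One additional loop of length at most $2(C^*-t)$ at the
end of $\hT$ therefore suffices for them. Using $t\ge s\ge\alpha\hC/2$, we get
\[
  C\le t+\hC+C^*+2(C^*-t)\le3C^*+\Bigl(1-\frac\alpha2\Bigr)\hC
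  \le\Bigl(2+\frac2\alpha\Bigr)C^*.\qedhere
\]
\end{proof}

\section*{Concluding remarks}

Inequality~\eqref{eq:smooth} is slightly stronger than the theorems state:
absent predicted requests are charged with the factor $1+\alpha$, and unexpected
requests with the factor~$2$. We do not know whether this factor $2$ can be
lowered. Since one loop can serve many requests, it is also natural to ask
whether $\Gamma_1(R,\hR)$ can be replaced by $\Gamma_k(R,\hR)$ at a loss that
grows slowly with~$k$. Such bounds are proved in~\cite{BLMMSS} for network
design problems, which we have not considered here.

\end{document}
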